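\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[square,authoryear,semicolon]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\eq}{\doteq}
\newcommand{\steps}{\longmapsto}
\newcommand{\ds}[2]{\langle #1/#2\rangle}
\newcommand{\type}{\ \mathsf{type}}
\newcommand{\bool}{\mathsf{bool}}
\newcommand{\sbool}{\mathsf{sbool}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\ifb}{\mathsf{if}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\base}{\mathsf{base}}
\newcommand{\lp}{\mathsf{loop}}
\newcommand{\elim}{\mathsf{elim}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\fst}{\mathsf{fst}}
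\newcommand{\snd}{\mathsf{snd}}
\newcommand{\nott}{\mathsf{not}}
\newcommand{\notel}{\mathsf{notel}}
\newcommand{\ia}{\mathsf{ia}}
\newcommand{\iain}{\mathsf{iain}}
\newcommand{\iaout}{\mathsf{iaout}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\hcom}{\mathsf{hcom}}
\newcommand{\coe}{\mathsf{coe}}
\newcommand{\com}{\mathsf{com}}

\title{Cubical Canonicity by Computability at Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Angiuli and Harper gave a deterministic operational semantics for a
higher-dimensional dependent type theory, and proved that its closed booleans
evaluate to true or false. We give a short proof of this \emph{canonicity
theorem}. A term is tested only at the corners of its cube, and only against
the simple type obtained by erasing dependency. The argument is then Tait's,
with one additional lemma for the Kan operations. It needs no partial
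equivalence relations, no coherence between evaluation and dimension
substitution, and no fixed point construction. An independent appendix also
reproves, from the definitions, that the original meaning explanation exists
and validates all the rules.
\end{abstract}

\section{Canonicity}

In Part II of their series on computational higher type theory, \citet{AH}
define a cubical programming language. It has dependent function, pair, and
identification types, booleans and a circle with freely added Kan composites,
and a line of types $\nott_x$. Their appendix adds strict booleans and
univalence for isomorphisms. The language comes with a meaning explanation,
whose judgments we write with $\gg$, and a proof theory, whose derivable
judgments we write with $\vdash$. We keep all of these connectives, with the
same evaluation rules and the same proof theory.

\begin{theorem}[Canonicity]\label{thm:main}
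Suppose that $\cdot\gg M\in\bool\ [\cdot]$ in some cubical type system with
booleans, or that $\cdot\vdash M\in\bool\ [\cdot]$. Then $M\Downarrow\true$ or
$M\Downarrow\false$.
\end{theorem}

The first hypothesis is the one stated in Part II, and under it the conclusion
follows by unfolding a definition. The substance of the result is that
well-typed programs satisfy that hypothesis, which is the second case.

The obstacle is that evaluation does not commute with dimension substitution.
For example, the ill-typed circle elimination $\elim(\lp_x;\true,\_.\false)$
evaluates to $\false$, although both its end points evaluate to $\true$.
Part II excludes such terms by requiring commutation up to equality in the
type. This forces one to interpret equality, to do so at every dimension, and
to verify the boundary of every Kan operation.

Our observation is that a closed well-typed program never meets this obstacle.
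Evaluation passes under a dimension binder only to find the head of the type
in a coercion, and the head of a derivable type is found without running any
element embedded in it. Thus elements are only ever run with all their
dimensions equal to $0$ or $1$. There, a composition in $\bool$ or $\Sone$
selects one of its tubes, and $\lp$ is $\base$. Whether the tubes agree with
one another has no bearing on termination, so we can forget equality
altogether. The proof occupies Sections~\ref{sec:meanings}--\ref{sec:rules}.

Part II reaches canonicity through the following statement, which the corner
argument bypasses and does not imply.

\begin{theorem}[Soundness]\label{thm:sound}
There is a cubical type system with all the connectives above, and the
judgments $\gg$ of any such system satisfy all the rules of the proof theory.
\end{theorem}

So that nothing in the original result is lost, Appendix~\ref{app} proves
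Theorem~\ref{thm:sound} as well. Coherence is part of its statement and cannot
be avoided there, but the proof shortens in other ways. Composition and
coercion are checked together, by one calculation in place of five. A single
equation for each eliminator yields the elimination, computation, and eta
rules. The two lines of types are treated as one. Finally, the type system is
built as a partial function, so that no induction is needed to show type
equality symmetric and transitive.

\subsection*{Acknowledgements}

The language, the rules, and both theorems are due to \citet{AH}, building on
\citet{AHW}. So is the requirement that a composition have at least one pair
of tubes, on which our argument depends. The closest later proofs are those of
\citet{Huber}, \citet{AFH}, \citet{CH}, and \citet{Angiuli}, which use coherent
evaluation at all dimensions. \citet{CHS} prove equational canonicity by
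sconing in presheaves. These works handle universes, which Part II lacks and
which our argument does not cover.

Computability predicates are due to \citet{Tait}. Erasing dependency to prove
termination is the method of \citet{HHP}, and \citet{Smith} likewise exploits
the absence of universes. We have not found the restriction to corners in the
literature.

In the appendix, Lemma~\ref{lem:basic} collects known principles. We state
them as \citet{CH} do; versions appear in Part II and in \citet{Huber}, who
also notes that coherence can be restated with one substitution. Reducing an
eliminator to its action on values follows Part II and \citet{CH}. Extensional
type equality is from \citet{AHW}, the view of an open box as one partial
element from \citet{CCHM} and \citet{ABC}, and the iterative construction of
type systems from \citet{Allen} and \citet{Harper}. No result of these papers
is assumed below.

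\section{Programming language}\label{sec:lang}

We recall the language of Part II in a notation that displays composition and
coercion together.

\subsection{Terms}

A dimension $r,s$ is a constant $\e\in\{0,1\}$ or a name $w,x,y$. Terms are
\[\begin{aligned}
M::={}&a\mid(a{:}A)\to B\mid(a{:}A)\times B\mid\Id_{x.A}(P_0,P_1)\mid\bool
 \mid\sbool\mid\Sone\mid\nott_r\mid\ia_r(A,B,F,G)\\
\mid{}&\lambda a.M\mid\app(M,N)\mid\langle M,N\rangle\mid\fst(M)\mid\snd(M)
 \mid\langle x\rangle M\mid M@r\\
\mid{}&\true\mid\false\mid\ifb_{a.A}(M;T,F)\mid\base\mid\lp_r
 \mid\elim_{a.A}(M;P,x.L)\\
\mid{}&\notel_r(M)\mid\iain_r(M,F)\mid\iaout_r(M,G)\mid\hcom^s_A(u)
 \mid\coe^s_A(u).
\end{aligned}\]
We write $M[N/a]$ and $M\ds rx$ for substitution, $I$ for $(A,B,F,G)$, and
$\neg M$ for $\ifb_{\_.\bool}(M;\false,\true)$. A term is \emph{over} a finite
set of names $\Psi$ if its free names lie in $\Psi$. It is \emph{closed} if it
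has no free names and no free variables. A substitution $\psi:\Psi'\to\Psi$
sends the names in $\Psi$ to dimensions over $\Psi'$.

A \emph{box} $u$ consists of a starting dimension $r$, a \emph{cap} $M$, and a
list of \emph{extents} $r_1,\dots,r_n$, each with two \emph{tubes}
$y.N_i^0$ and $y.N_i^1$. In $\hcom^s_A(u)$ we require $n\ge1$. In
$\coe^s_A(u)$ we require $n=0$, and also write $\coe_A^{r\leadsto s}(M)$. The
name $y$ is reserved for the direction of the box. It is bound in the tubes
and in the subscript of $\coe$, and does not occur in the subscript of
$\hcom$. When we display $y$ in a superscript, that occurrence is free.

The tube $N_i^\e$ is \emph{active} if $r_i=\e$. The \emph{faces of $u$ at $s$}
are the terms $N\ds sy$ for the active tubes $N$, in order, followed by $M$ if
$r=s$. We write $u(s)$ for the first face, when there is one.

For a term $f$ with a hole, possibly mentioning $y$, the box $f[u]$ has the
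dimensions of $u$, the cap $f\ds ry[M]$, and the tubes $y.f[N_i^\e]$. The box
$u,\,w\mapsto(P_0,P_1)$ is $u$ with a further extent $w$ and tubes $y.P_0$ and
$y.P_1$. Heterogeneous composition, whose subscript binds $y$, is the
abbreviation
\[\com^s_A(u):=\hcom^s_{A\ds sy}(\coe_A^{y\leadsto s}(u)).\]

\subsection{Operational semantics}

Evaluation applies to terms without free variables. It is deterministic and
introduces no free names. The values are the function, pair, and
identification types and their constructors; $\bool$, $\sbool$, $\Sone$,
$\true$, $\false$, and $\base$; the terms $\lp_x$, $\nott_x$, $\notel_x(M)$,
$\ia_x(I)$, and $\iain_x(M,F)$; and $\hcom^s_D(u)$ for $D\in\{\bool,\Sone\}$
when $u(s)$ is undefined. We write $M\Downarrow V$, or $V=M^\downarrow$, if
$M\steps^*V$ and $V$ is a value.

If $M\steps M'$ then $E[M]\steps E[M']$ for each \emph{frame} $E$:
\begin{gather*}
\app(-,N)\quad\fst(-)\quad\snd(-)\quad{-}@r\quad\ifb_{a.A}(-;T,F)\quad
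\elim_{a.A}(-;P,x.L)\\
\hcom^s_{-}(u)\quad\coe^s_{-}(u)\quad\coe_{\nott_y}^{x\leadsto s}(-)\quad
\iaout_x(-,G).
\end{gather*}

\paragraph{Elimination}
\begin{gather*}
\app(\lambda a.M,N)\steps M[N/a]\qquad\fst\langle M,N\rangle\steps M\qquad
\snd\langle M,N\rangle\steps N\\
(\langle x\rangle M)@r\steps M\ds rx\qquad
\ifb(\true;T,F)\steps T\qquad\ifb(\false;T,F)\steps F\\
\elim(\base;P,x.L)\steps P\qquad\elim(\lp_w;P,x.L)\steps L\ds wx\qquad
\iaout_x(\iain_x(M,F),G)\steps M
\end{gather*}

\paragraph{End points}
\begin{gather*}
\lp_\e\steps\base\qquad\nott_\e\steps\bool\qquad
\notel_0(M)\steps\neg M\qquad\notel_1(M)\steps M\\
\ia_0(I)\steps A\qquad\iain_0(M,F)\steps M\qquad\iaout_0(M,G)\steps M\\
\ia_1(I)\steps B\qquad\iain_1(M,F)\steps\app(F,M)\qquad
\iaout_1(M,G)\steps\app(G,M)
\end{gather*}

\paragraph{Kan operations at base types}
Let $D$ be $\bool$ or $\Sone$, and let $E$ be an elimination frame for $D$
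with motive $a.A$. Then
\begin{align*}
\hcom^s_D(u)&\steps u(s)&&\text{if $u(s)$ is defined,}\\
E[\hcom^s_D(u)]&\steps\com^s_{A[\hcom^y_D(u)/a]}(E[u])&&\text{otherwise.}
\end{align*}
Composition in $\sbool$ steps to its cap. So does coercion along $\bool$,
$\sbool$, $\Sone$, or $\nott_w$ with $w\ne y$. The remaining rules for $\nott$
are
\begin{gather*}
\coe_{\nott_y}^{\e\leadsto\e}(M)\steps M\qquad
\coe_{\nott_y}^{\e\leadsto1-\e}(M)\steps\neg M\qquad
\coe_{\nott_y}^{x\leadsto s}(\notel_x(M))\steps\notel_s(M)\\
\coe_{\nott_y}^{0\leadsto x}(M)\steps\notel_x(\neg M)\qquad
\coe_{\nott_y}^{1\leadsto x}(M)\steps\notel_x(M)\\
\hcom^s_{\nott_w}(u)\steps
\notel_w(\hcom^s_\bool(\coe_{\nott_y}^{w\leadsto1}(u))).
\end{gather*}

\paragraph{Kan operations at compound types}
Read the following rules once for each row of the table, with $w\neq y$.
\[\begin{array}{c|ccc}
K&\bar a&\dot K&\ddot K\\\hline
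\hcom&a&\com&\hcom\\
\coe&\coe_A^{s\leadsto y}(a)&\coe&\com
\end{array}\]
\begin{align}
K^s_{(a:A)\to B}(u)&\steps\lambda a.K^s_{B[\bar a/a]}(\app(u,\bar a))
 \label{eq:pi}\\
K^s_{(a:A)\times B}(u)&\steps\bigl\langle K^s_A(\fst(u)),\
 \dot K^s_{B[K^y_A(\fst(u))/a]}(\snd(u))\bigr\rangle\label{eq:sigma}\\
K^s_{\Id_{x.A}(P_0,P_1)}(u)&\steps
 \langle x\rangle\ddot K^s_A(u@x,\ x\mapsto(P_0,P_1))\label{eq:id}\\
K^s_{\ia_w(I)}(u)&\steps\iain_w\bigl(\ddot K^s_A(\iaout_w(u,G),\
 w\mapsto(K^y_A(u),\app(G,K^y_B(u)))),\ F\ds sy\bigr)\label{eq:iaw}
\end{align}
Finally,
\begin{equation}
\coe^s_{\ia_y(I)}(u)\steps\iain_s(\coe^s_A(\iaout_y(u,G)),\ F\ds sy).
\label{eq:iay}
\end{equation}

\section{Meaning explanations}\label{sec:meanings}

We retain just enough of the meaning of a type to predict termination.

\subsection{Closed judgments}

\begin{definition}
The \emph{shape} $|A|$ of a term without free names is given by the following
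recursion on its size, and is undefined in all other cases.
\begin{gather*}
|\bool|=|\sbool|=|\nott_\e|=\mathsf b\qquad|\Sone|=\mathsf c\qquad
|\ia_0(I)|=|A|\qquad|\ia_1(I)|=|B|\\
|(a{:}A)\to B|=|A|\to|B|\qquad|(a{:}A)\times B|=|A|\times|B|\\
|\Id_{x.A}(P_0,P_1)|=\mathsf{path}(|A\ds0x|,|A\ds1x|)
\end{gather*}
\end{definition}

A shape, when defined, is unchanged by substitution for term variables.

\begin{definition}
Each shape $\sigma$ determines a set $C(\sigma)$ of closed terms:
\begin{align*}
M\in C(\mathsf b)&\iff M\Downarrow\true\text{ or }M\Downarrow\false\\
M\in C(\mathsf c)&\iff M\Downarrow\base\\
M\in C(\sigma\to\tau)&\iff\app(M,N)\in C(\tau)\text{ for all }N\in C(\sigma)\\
M\in C(\sigma\times\tau)&\iff\fst(M)\in C(\sigma)\text{ and }\snd(M)\in C(\tau)\\
M\in C(\mathsf{path}(\sigma_0,\sigma_1))&\iff
 M@0\in C(\sigma_0)\text{ and }M@1\in C(\sigma_1).
\end{align*}
We write $C(A)$ for $C(|A|)$, taken to be empty if $|A|$ is undefined.
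\end{definition}

\subsection{Open judgments}

\begin{definition}
A \emph{corner} of $\Psi$ is a substitution $\kappa$ of constants for all its
names. An \emph{environment} for a context $\Gamma$ at $\kappa$ is a
substitution $\gamma$ with $\gamma(a)\in C(B\kappa)$ for each $a{:}B$ in
$\Gamma$. We say $M$ is \emph{computable at $A$}, in $\Gamma$ over $\Psi$, if
at every corner $\kappa$ the shape $|A\kappa|$ is defined and
$M\kappa\gamma\in C(A\kappa)$ for every environment $\gamma$.
\end{definition}

The Kan operations extract terms from types, namely the end points of an
identification and the maps of an isomorphism. We therefore ask that these be
computable.

\begin{definition}\label{def:good}
The \emph{good} types in $\Gamma$ over $\Psi$ are generated by these clauses.
\begin{enumerate}
\item $\bool$, $\sbool$, $\Sone$, and $\nott_r$ are good.
\item $(a{:}A)\to B$ and $(a{:}A)\times B$ are good if $A$ is good and $B$ is
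good in $\Gamma,a{:}A$.
\item $\Id_{x.A}(P_0,P_1)$ is good if $A$ is good over $\Psi,x$ and each
$P_\e$ is computable at $A\ds\e x$.
\item $\ia_0(I)$ is good if $A$ is, and $\ia_1(I)$ is good if $B$ is.
\item $\ia_x(I)$ is good if $A$ is good and, after substituting $1$ for $x$
throughout, $B$ is good and $F$ and $G$ are computable at $A\to B$ and
$B\to A$.
\end{enumerate}
The \emph{height} of a good type is the height of this finite derivation.
\end{definition}

A good type has a shape at every corner. Computability at $A$ depends on $A$
only through its shapes, and both notions depend on $\Gamma$ only through its
shapes.

\subsection{Basic lemmas}

\begin{lemma}[Head expansion]\label{lem:head}
If $M$ is closed and $M\steps^*M'\in C(\sigma)$, then $M\in C(\sigma)$.
\end{lemma}
\begin{proof}
By induction on $\sigma$, since $\app(-,N)$, $\fst(-)$, $\snd(-)$, and
${-}@\e$ are frames.
\end{proof}

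\begin{lemma}[Substitution]\label{lem:subst}
Computability and goodness are preserved by weakening, by dimension
substitution, and by substituting a term computable at $A$ for a variable
$a{:}A$ that is followed in the context only by good types. None of these
increases height.
\end{lemma}
\begin{proof}
A dimension substitution followed by a corner is a corner. An environment
extended by the corresponding instance of a computable term is an environment.
This proves the claims about computability, and those about goodness follow by
induction on height. In clause (5), a substitution sending $x$ to a constant
leaves the premise that clause (4) requires.
\end{proof}

\begin{lemma}\label{lem:formers}
Assume that the types mentioned have shapes at the relevant corners.
\begin{enumerate}
\item $\true$ and $\false$ are computable at $\bool$ and $\sbool$, and $\base$
and $\lp_r$ at $\Sone$.
\item $\ifb(M;T,F)$ is computable at $A$ if $M$ is computable at $\bool$ and
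$T,F$ at $A$. Likewise $\elim(M;P,x.L)$ is computable at $A$ if $M$ is
computable at $\Sone$ and $P$ at $A$. The motives and $L$ are arbitrary.
\item The constructors and eliminators of function, pair, and identification
types preserve computability, at the types given by their usual rules.
\item If $F$ and $G$ are computable at $A\to B$ and $B\to A$ at the corners
where $r=1$, then $\iain_r(-,F)$ and $\iaout_r(-,G)$ carry computable terms
from $A$ to $\ia_r(I)$ and back.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a corner and an environment, and use Lemma~\ref{lem:head}. In (1),
$\lp_\e\steps\base$. In (2), the term reduces to $T$, $F$, or $P$. In (3), the
eliminators preserve computability by definition, and an eliminator applied to
a constructor steps to an instance of a computable argument. In (4), the term
steps to its argument if $r=0$, and to an application of $F$ or $G$ if $r=1$.
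\end{proof}

\section{Types}\label{sec:types}

It remains to treat the Kan operations. In this section terms have no free
variables and no free name but $y$, and $A_\e$ abbreviates $A\ds\e y$. A closed
box is \emph{computable in $A$} if its cap lies in $C(A_r)$ and its active
tubes are computable at $A$. We impose no adjacency conditions. If $f$ carries
computable terms from $A$ to $B$ at both corners, then $u\mapsto f[u]$ carries
computable boxes from $A$ to $B$.

\begin{lemma}[Kan]\label{lem:kan}
Let $A$ be good over $y$, let $u$ be computable in $A$, and let $K$ be any of
$\hcom$, $\coe$, and $\com$ that applies to $A$ and $u$. Then
$K^s_A(u)\in C(A_s)$ for $s=0,1$. That is, $K^y_A(u)$ is computable at $A$.
\end{lemma}
\begin{proof}
By induction on the height of $A$. At each height the claim for $\com$ follows
from the other two: the box $\coe_A^{y\leadsto s}(u)$ is computable in $A_s$,
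whose height is at most that of $A$. So let $K$ be $\hcom$ or $\coe$. We use
Lemmas~\ref{lem:head}--\ref{lem:formers} throughout, and in each case reuse
$A$ and $B$ for the components of the type.

\paragraph{Base types}
A subscript $\nott_\e$ first steps to $\bool$. A coercion then steps to its
cap or to the negation of its cap, and a composition in $\sbool$ steps to its
cap. A composition in $\bool$ or $\Sone$ has at least one extent, which is a
constant, so it steps to an end point of an active tube.

\paragraph{Dependent functions}
Let $N\in C(A_s)$ and put $\bar N=\bar a[N/a]$. This term is computable at
$A$, trivially for $\hcom$ and by induction for $\coe$. Hence $B[\bar N/a]$ is
good and of smaller height, and $\app(u,\bar N)$ is computable in it. By
\eqref{eq:pi} and induction,
\[\app(K^s(u),N)\steps^*K^s_{B[\bar N/a]}(\app(u,\bar N))\in C(B_s).\]

\paragraph{Dependent pairs}
By induction $H=K^y_A(\fst(u))$ is computable at $A$. Hence $B[H/a]$ is good
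and of smaller height, and $\snd(u)$ is computable in it. By \eqref{eq:sigma}
and induction, the projections of $K^s(u)$ reduce to $H\ds sy\in C(A_s)$ and
$\dot K^s_{B[H/a]}(\snd(u))\in C(B_s)$.

\paragraph{Identification types}
By \eqref{eq:id},
\[K^s(u)@\e\steps^*\ddot K^s_{A\ds\e x}(u@\e,\ \e\mapsto(P_0,P_1)).\]
The only new active tube is $P_\e$, which is computable because the type is
good. The inductive hypothesis for $A\ds\e x$ applies.

\paragraph{Isomorphisms}
A subscript $\ia_\e(I)$ steps to a good type of smaller height with the same
shapes. For $\ia_y(I)$ the operation must be $\coe$, and the right side of
\eqref{eq:iay} is computable by Lemma~\ref{lem:formers}(4) and the inductive
hypothesis for $A$.
\end{proof}

\section{Proof theory}\label{sec:rules}

We recall the rules of Part II, including those in its appendix. The judgments
are $A\eq A'\type$ and $M\eq M'\in A$, with reflexive instances $A\type$ and
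$M\in A$. Each is made in a context $\Gamma$ over $\Psi$, possibly under a set
$\Xi$ of equations between dimensions, written $[\Psi\mid\Xi]$. We omit the
ambient context. Formation, introduction, and elimination rules are listed in
unary form, and stand for their binary forms, which take equal arguments to
equal results.

\paragraph{Structural rules}
These are hypothesis and weakening for a variable of a type, dimension
substitution, symmetry, transitivity, conversion along equal types, and
substitution of equal elements for a variable.

\paragraph{Restriction rules}
An empty restriction or an equation $r=r$ may be added. Every judgment holds
under $0=1$ and under $x=0,x=1$. A judgment holds under $x=\e$ if its
$\ds\e x$ instance holds, and similarly for two names.

\paragraph{Dependent functions and pairs}
Assume $A\type$ and $a{:}A\vdash B\type$. Then $(a{:}A)\to B$ is a type, and
contains $\lambda a.M$ if $a{:}A\vdash M\in B$. Its elements $M$ have
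$\app(M,N)\in B[N/a]$ for $N\in A$. Also $(a{:}A)\times B$ is a type, and
contains $\langle M,N\rangle$ if $M\in A$ and $N\in B[M/a]$. Its elements $P$
have $\fst(P)\in A$ and $\snd(P)\in B[\fst(P)/a]$. Both types have the
computation and eta equations, for well-typed arguments.

\paragraph{Identification types}
Assume $A\type\ [\Psi,x]$. Then $\Id_{x.A}(P_0,P_1)$ is a type if
$P_\e\in A\ds\e x$ for both $\e$. It contains $\langle x\rangle M$ if
$M\in A\ [\Psi,x]$ and $M\ds\e x\eq P_\e\in A\ds\e x$. Its elements $M$ have
$M@r\in A\ds rx$ and $M@\e\eq P_\e$. It too has computation and eta equations.

\paragraph{Booleans and circle}
The types $\bool$ and $\sbool$ contain $\true$ and $\false$. The type $\Sone$
contains $\base$ and $\lp_r$, with $\lp_\e\eq\base$. Let $D$ be one of the
three, with $a{:}D\vdash A\type$ and $M\in D$. For the booleans,
$\ifb_{a.A}(M;T,F)\in A[M/a]$ if $T\in A[\true/a]$ and $F\in A[\false/a]$; for
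$\sbool$ the annotation is arbitrary. For the circle,
$\elim_{a.A}(M;P,x.L)\in A[M/a]$ if $L\in A[\lp_x/a]\ [\Psi,x]$ and
$L\ds\e x\eq P\in A[\base/a]$. On $\true$, $\false$, $\base$, and $\lp_r$ the
eliminators equal $T$, $F$, $P$, and $L\ds rx$. Finally, two well-typed terms
in a variable of type $\sbool$ that are equal at $\true$ and at $\false$ are
equal at any two equal elements.

\paragraph{Not}
We have $\nott_r\type$ and $\nott_\e\eq\bool\type$. For $M\in\bool$ we have
$\coe_{\nott_y}^{\e\leadsto\e}(M)\eq M$ and
$\coe_{\nott_y}^{\e\leadsto1-\e}(M)\eq\neg M$ in $\bool$.

\paragraph{Isomorphisms}
Assume $A\type$. Under $r=1$, assume that $B\type$ and that $F\in A\to B$ and
$G\in B\to A$ are inverse up to $\eq$. Then $\ia_r(I)$ is a type, and
$\iain_r(-,F)$ and $\iaout_r(-,G)$ are mutually inverse maps from $A$ to
$\ia_r(I)$ and back. The six end point reductions for $\ia$, $\iain$, and
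$\iaout$ are also equations, whose premises type only the constituents of
their right sides.

\paragraph{Hcom and coe}
For boxes with the same dimensions, ``$u\eq u'$ in $A$'' abbreviates the
following judgments, for all $i,j,\e,\e'$:
\begin{align*}
M&\eq M'\in A\ds ry\ [\Psi]&
N_i^\e&\eq N_i'^{\,\e}\in A\ [\Psi,y\mid r_i=\e]\\
N_i^\e\ds ry&\eq M\in A\ds ry\ [\Psi\mid r_i=\e]&
N_i^\e&\eq N_j^{\e'}\in A\ [\Psi,y\mid r_i=\e,r_j=\e'].
\end{align*}
Assume these and $A\eq A'\type$, the latter over $\Psi$ for $K=\hcom$ and over
$\Psi,y$ for $K=\coe$. Then
\begin{align}
K^s_A(u)&\eq K^s_{A'}(u')\in A\ds sy,\tag{K1}\\
K^s_A(u)&\eq N\in A\ds sy\quad\text{for each face $N$ of $u$ at $s$.}\tag{K2}
\end{align}

\medskip
We now interpret these rules at corners.

\begin{definition}
The judgment $A\eq A'\type$ is \emph{valid} if $A$ and $A'$ are good and have
the same shape at each corner. The judgment $M\eq M'\in A$ is \emph{valid} if
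$A$ is good and both $M$ and $M'$ are computable at $A$. A judgment under
$\Xi$ is \emph{valid} if its instance under every $\psi$ satisfying $\Xi$ is
valid.
\end{definition}

\begin{lemma}\label{lem:fundamental}
Every derivable judgment is valid.
\end{lemma}
\begin{proof}
By induction on derivations. The structural rules follow from the definitions
and Lemma~\ref{lem:subst}. For the restriction rules, inconsistent equations
have no satisfying substitution, and a substitution satisfying $x=\e$ factors
through $\ds\e x$.

The premises of each rule concluding a type equality supply the premises of
Definition~\ref{def:good} for both sides, and the shapes agree by definition.

Consider a rule concluding $M\eq M'\in A$. In every case $A$ is obtained from
the good types and computable terms of the premises by applying or inverting a
clause of Definition~\ref{def:good}, or by substitution. So $A$ is good, and it
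remains to see that $M$ and $M'$ are separately computable.

For an application of $\hcom$ or $\coe$, fix a corner and an environment. The
subscript becomes a good type over $y$ by Lemma~\ref{lem:subst}. The corner
satisfies the restriction $r_i=\e$ of each tube that it makes active, so the
premises make the box computable, and Lemma~\ref{lem:kan} applies. The same
premises show that the faces in (K2) are computable. In $M@\e\eq P_\e$, the
right side is computable because the identification type in the premise is
good. Every other term in a conclusion is built from the terms of the premises
by substitution and the operations of Lemma~\ref{lem:formers}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\cdot\vdash M\in\bool\ [\cdot]$, then $M\in C(\mathsf b)$ by
Lemma~\ref{lem:fundamental}, as required.

Suppose instead that $\cdot\gg M\in\bool\ [\cdot]$. By definition (recalled in
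Definitions~\ref{def:judg} and~\ref{def:has}), $M$ evaluates to a closed value
that is $\true$, $\false$, or of the form $\hcom^s_\bool(u)$. The last is
impossible, because its first extent would be a constant and $u(s)$ would be
defined.
\end{proof}

\begin{remark}
Conversely, a closed term evaluating to $\true$ or $\false$ satisfies
$\cdot\gg M\in\bool\ [\cdot]$, so the two explanations have exactly the same
closed booleans. They differ elsewhere: $\true\eq\false\in\bool$ is valid at
corners, and types computed by elimination have no shape. For these reasons
the corner argument does not give Theorem~\ref{thm:sound}.
\end{remark}

\appendix
\section{Further developments}\label{app}

We prove Theorem~\ref{thm:sound}, using only the language and the list of
rules above. Terms have no free variables unless a context is displayed, and
PER means partial equivalence relation.

\subsection{The original judgments}

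A \emph{$\Psi$-relation} $\alpha$ assigns to each $\psi:\Psi'\to\Psi$ a PER
$\alpha_\psi$ on values over $\Psi'$. It restricts along $\psi$ to a
$\Psi'$-relation, in which we compare $\psi$-instances. For terms over $\Psi$:
\begin{itemize}
\item $M\asymp N$ means that $M\psi$ and $N\psi$ evaluate to
$\alpha_\psi$-related values, for all $\psi$;
\item $M$ is a \emph{member} if $M\psi\asymp(M\psi)^\downarrow$ for all $\psi$;
\item $M\eq N$ means that $M$ and $N$ are members and $M\asymp N$.
\end{itemize}
Both $\asymp$ and $\eq$ are PERs, stable under substitution and monotone in
$\alpha$. Unfolded, $M\eq N$ says that the values of
$(M\psi_1)^\downarrow\psi_2$, $M\psi_1\psi_2$, $(N\psi_1)^\downarrow\psi_2$,
and $N\psi_1\psi_2$ exist and are related. This is the definition in Part II.

\begin{definition}\label{def:judg}
A \emph{cubical type system} gives, for each $\Psi$, a PER $\approx^\Psi$ on
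values over $\Psi$, and for each of its classes $[V]$ a PER $\approx^\Psi_V$
on values over $\Psi$. Its judgments are as follows.
\begin{enumerate}
\item $A$ and $A'$ are \emph{equal pretypes} if $A\eq A'$ for
$\alpha_\psi={\approx^{\Psi'}}$.
\item For a pretype $A$, the judgment $M\eq M'\in A$ means $M\eq M'$ for
$\alpha_\psi={\approx^{\Psi'}_{(A\psi)^\downarrow}}$. We call $A$
\emph{cubical} if $\alpha_\psi$-related values are always equal in $A\psi$.
\item A judgment holds under $\Xi$ if its instances under all $\psi$
satisfying $\Xi$ hold.
\item $A\eq A'\type$ means that $A$ and $A'$ are equal cubical pretypes, and
that (K1) and (K2) hold for all equal boxes in all their substitution
instances. The instances are over $\Psi'$ for $\hcom$, and over $\Psi',y$ for
$\coe$.
\item For a context of pretypes, $\Gamma\gg\mathcal J$ means that $\mathcal J$
holds after any $\psi$ and any substitutions $\gamma,\gamma'$ of pairwise equal
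members for the variables of $\Gamma\psi$. Here $\gamma'$ acts on the right
side of the equation, and $\gamma$ elsewhere.
\end{enumerate}
\end{definition}

Clause (4) comprises the five Kan conditions of Part II, three for $\hcom$ and
two for $\coe$. Equal pretypes have the same $\Psi$-relation. All the judgments
are stable under substitution, symmetric, and transitive. For clause (4), note
that (K1) transfers (K2) from $A$ to $A'$; for clause (5), use induction on
$\Gamma$.

\begin{definition}\label{def:has}
A cubical type system \emph{has} a connective if two type values with that
head are related whenever the premises of its binary formation rule hold, and
their PER is then the following.
\begin{enumerate}
\item For $D=\bool$ or $\Sone$, it is the least family $R$ of PERs, indexed by
$\Psi$, with two closure properties. It relates $\true$ and $\false$
(respectively, $\base$ and each $\lp_x$) to themselves. It relates values
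$\hcom^s_D(u)$ and $\hcom^s_D(u')$ whenever $u\eq u'$ with respect to $R$.
\item For $\sbool$, it is equality on $\{\true,\false\}$.
\item For function, pair, and identification types, it relates exactly those
constructor values that satisfy the premises of the binary introduction rule.
\item For $\nott_x$, it consists of the pairs $\notel_x(M),\notel_x(M')$ with
$M\eq M'\in\bool$.
\item For $\ia_x(I)$, it consists of the pairs
$\iain_x(M,F'),\iain_x(M',F'')$ with $M\eq M'\in A$ and, under $x=1$,
$F'\eq F\eq F''\in A\to B$.
\end{enumerate}
\end{definition}

The clauses in (1) define a monotone operator on families of PERs, so the
least family exists and is independent of the type system.

\subsection{Basic lemmas}

\begin{lemma}\label{lem:basic}
The following hold in any $\Psi$-relation $\alpha$.
\begin{enumerate}
\item \emph{(Expansion.)} If $N$ is a member and every $M\psi$ reduces, in zero
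or more steps, to a term equal to $N\psi$, then $M\eq N$.
\item \emph{(Values.)} If for every $\psi$ the terms $M\psi$ and $N\psi$ are
either related values or equal, then $M\eq N$.
\item \emph{(Evaluation.)} Members with the same value are equal. A member of
a cubical pretype is equal to its value.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) and (2), $M\asymp N$ is immediate. For (1), if
$M\psi\steps^*M'\eq N\psi$, then
$M\psi\asymp N\psi\asymp M'\asymp(M')^\downarrow=(M\psi)^\downarrow$.
For (2), each $M\psi$ is either its own value or a member, so
$M\psi\asymp(M\psi)^\downarrow$; likewise for $N$. For (3), a member $M$ has
$M\asymp M^\downarrow$, and in a cubical pretype $M^\downarrow$ is a member.
\end{proof}

Say that $M$ \emph{reduces stably} to $N$ if $M\psi\steps^*N\psi$ for all
$\psi$. By expansion, $M\eq N$ whenever $N$ is a member. If $B$ reduces stably
to a type $A$, then $B\eq A\type$, because each Kan operation at an instance
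of $B$ reduces stably to the one at $A$.

We need three facts about boxes $u\eq u'$ in a pretype $A$.

First, all faces of $u$ at $s$ are equal. So (K2) need only be checked for
$u(s)$, and $(u\psi)(s\psi)\eq u(s)\psi$ whenever $u(s)$ is defined.

Second, if $A$ is a type, the \emph{filler} $H=K^y_A(u)$ is a member of $A$.
By (K2) it equals the cap at $y=r$, and $N_i^\e$ under $r_i=\e$. Maps that
respect equality send equal boxes to equal boxes. For a dependent map
$b{:}A\gg f\in B$, the filler equations show that $f[u]$ is a box in $B[H/b]$.

Third, if $A\eq A'\type$, then (K1) and (K2) also hold for $\com$. Indeed,
$\coe_A^{y\leadsto s}(u)\eq\coe_{A'}^{y\leadsto s}(u')$ in $A\ds sy$, and the
first face of the left box at $s$, if any, is
$\coe_A^{s\leadsto s}(u(s))\eq u(s)$.

We now check the rules in an empty ambient context. As in Part II, the rules
for a connective presuppose the premises of its formation rule. These are
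stable under substitution, so we suppress the substitution in
Definition~\ref{def:judg}(4).

\subsection{Booleans and circle}

Let $D$ be $\bool$ or $\Sone$. It is a pretype by the values lemma.

\paragraph{Introduction and Kan}
The values lemma shows that $\true$, $\false$, and $\base$ are members. Then
$\lp_\e\eq\base$ by stable reduction, and $\lp_r$ is a member by the values
lemma again. Coercion reduces stably to its cap.

If $u(s)$ is defined, each instance of $\hcom^s_D(u)$ steps to a face, so
expansion gives (K2). Hence each instance of the pair
$\hcom^s_D(u),\hcom^s_D(u')$ is either a pair of equal terms or a pair of
related values, and the values lemma gives (K1). We have now shown that every
generating pair of $\approx_D$ is equal, so $D$ is cubical and is a type.

\paragraph{Elimination}
Write $E\eq E'$ for elimination frames whose motives $a.A$, $a.A'$ and
branches satisfy the premises of the binary rule. Let $R$ consist of the pairs
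$V\approx^\Psi_DV'$ such that $E[V]\eq E'[V']\in A[V/a]$ for all $E\eq E'$
over $\Psi$. This is a family of PERs. We claim that
\begin{equation}\label{eq:lift}
M\eq M'\text{ with respect to }R\quad\text{implies}\quad
E[M]\eq E'[M']\in A[M/a].
\end{equation}
The values of $M$ and $M'$ are $R$-related, so by symmetry it suffices to show
$E[M]\eq E[V]$ for $V=M^\downarrow$. For any $\psi$, the values $W$ of $M\psi$
and $W'$ of $V\psi$ are $R$-related, and
\[E[M]\psi\steps^*E\psi[W]\eq E\psi[W']\eq E[V]\psi.\]
The last two terms are equal because they are members with the same value. The
instances of $A$ involved are equal because $D$ is cubical. Expansion proves
the claim.

It remains to show that $R$ has the closure properties of
Definition~\ref{def:has}(1), since then $R={\approx_D}$ and \eqref{eq:lift} is
the elimination rule. On $\true$, $\false$, and $\base$, the eliminator reduces
stably to a branch. Each instance of $E[\lp_r]$ reduces to the corresponding
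instance of $L\ds rx$, or to that of $P$ when $r$ becomes constant. In the
latter case the two are equal, so $E[\lp_r]\eq L\ds rx$ by expansion. This also
proves the computation rules.

Now let $u\eq u'$ with respect to $R$, and put $H=\hcom^y_D(u)$. By
\eqref{eq:lift} and the filler equations, $E[u]\eq E'[u']$ in $A[H/a]$. We have
\begin{equation}\label{eq:commute}
E[\hcom^s_D(u)]\eq\com^s_{A[H/a]}(E[u])
\end{equation}
by expansion: each instance of the left side steps either to the same instance
of the right side, or to a face of its box, which equals it by (K2). The same
holds for $E'$ and $u'$, and the two right sides are equal by (K1). Thus $R$
is closed, and \eqref{eq:commute} holds for every box in $D$ with $n\geq1$.

\paragraph{Negation}
In $\bool$ we have
\begin{equation}\label{eq:neg}
\neg\hcom^s_\bool(u)\eq\hcom^s_\bool(\neg u)\qquad\text{and}\qquad
\neg\neg M\eq M.
\end{equation}
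The first is \eqref{eq:commute}, since coercion in $\bool$ is trivial. For the
second, let $R$ be the restriction of $\approx_\bool$ to values satisfying the
equation. By evaluation, every member with respect to $R$ satisfies it. So for
a box $u$ with respect to $R$ we get
$\neg\neg\hcom^s(u)\eq\hcom^s(\neg\neg u)\eq\hcom^s(u)$. As $R$ also contains
the constants, it is all of $\approx_\bool$.

\paragraph{Strict booleans}
The values lemma makes $\sbool$ a cubical pretype, so every member equals
$\true$ or $\false$. This gives the extensionality rule. It also shows that
$\ifb$ on a member reduces stably to a branch, which gives elimination and
computation. Both Kan operations reduce stably to the cap. An active tube $N$
equals a constant, so $N\ds sy\eq N\ds ry\eq M$, which gives (K2).

\subsection{Functions, pairs, and identifications}

These types and their constructors remain values under every substitution. The
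values lemma therefore gives pretype equality and the introduction rules, and
hence cubicality.

\paragraph{Elimination, computation, and eta}
We have the implications
\begin{align*}
M\eq\lambda a.O&\implies\app(M,N)\eq O[N/a]\in B[N/a]\quad(N\in A),\\
M\eq\langle O,P\rangle&\implies
 \fst(M)\eq O\in A\ \text{ and }\ \snd(M)\eq P\in B[O/a],\\
M\eq\langle x\rangle O&\implies M@r\eq O\ds rx\in A\ds rx.
\end{align*}
Indeed, $M\psi$ evaluates to the same constructor, with arguments equal to the
$\psi$-instances of those displayed. So each instance of the elimination
reduces to a term equal to that instance of the right side, and expansion
applies.

Taking $M$ to be the constructor gives the computation rules. Two equal
members are equal to a common value, which gives the elimination rules and
$M@\e\eq P_\e$. Applying the introduction rule to the displayed conclusions
gives eta.

\paragraph{Kan}
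Reductions \eqref{eq:pi}--\eqref{eq:id} are stable, so we need only check
their right sides. Each step below uses a rule already proved in binary form,
so the proof of membership also proves (K1). Statements about $u(s)$ apply
when it is defined.

For functions, take $N\in A\ds sy$, after any dimension substitution, and put
$\bar N=\bar a[N/a]$. Then $\bar N\in A$ and $\bar N\ds sy\eq N$. So
$\app(u,\bar N)$ is a box in the type $B[\bar N/a]$. Its composite lies in
$B\ds sy[N/a]$ and equals $\app(u(s),N)$.

For pairs, let $H$ be the filler of $\fst(u)$. By the filler equations,
$\snd(u)$ is a box in $B[H/a]$. The two components in \eqref{eq:sigma}
therefore lie in $A\ds sy$ and $B[H/a]\ds sy$, and equal $\fst(u(s))$ and
$\snd(u(s))$.

For identifications, the rule $M@\e\eq P_\e$ says that the new tubes in
\eqref{eq:id} agree with the cap and tubes of $u@x$. So the enlarged box is a
box in $A$. Its composite equals $P_\e\ds sy$ at $x=\e$, and equals $u(s)@x$.

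In each case introduction gives (K1), and eta gives (K2).

\subsection{Not and isomorphisms}

Let $T_r$ be either of the following. In Kan calculations, the annotations $F$
and $G$ are taken at the relevant value of $y$.
\[\begin{array}{c|ccccc}
T_r&X&Y_0&Y_1&\inn_r(M)&\out_r(M)\\\hline
\nott_r&\bool&\bool&\bool&\notel_r(M)&\coe_{\nott_y}^{r\leadsto1}(M)\\
\ia_r(I)&A&A&B&\iain_r(M,F)&\iaout_r(M,G)
\end{array}\]
Both rows have two properties.
\begin{itemize}
\item[(a)] If $r=\e$, then $T_r$ reduces stably to the type $Y_\e$, and
$\inn_r$ and $\out_r$ reduce stably to mutually inverse maps between $X$ and
$Y_\e$. These are identities, negations (inverse by \eqref{eq:neg}), or
applications of $F$ and $G$.
\item[(b)] If $r$ is a name, then $\out_r$ is a frame and
$\out_r(\inn_r(M))\steps^*M$, whatever the annotations.
\end{itemize}
The end point equations and the two coercion equations for $\nott$ are stable
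reductions.

\paragraph{Introduction and elimination}
By (a) and the values lemma, equal arguments give equal pretypes $T_r$ and
equal members $\inn_r(M)$. Hence $T_r$ is cubical. Moreover, for $O\in X$,
\[M\eq\inn_r(O)\in T_r\implies\out_r(M)\eq O\in X.\]
This follows by expansion. Use (a) when $r\psi$ is constant. Otherwise $M\psi$
evaluates to some $\inn_{r\psi}(O')$ with $O'\eq O\psi$, and (b) applies.
Every member of $T_r$ equals some $\inn_r(O)$, by (a) or by evaluation. Thus
$\out_r$ respects equality and is inverse to $\inn_r$. The argument is
unchanged if $G$ is replaced by an equal annotation.

\paragraph{Kan}
If the subscript of $T$ is constant, (a) suffices. Two cases remain.

Suppose the subscript is $y$, so that the operation is a coercion. We claim
\[\coe_{T_y}^{r\leadsto s}(M)\eq\inn_s(\coe_X^{r\leadsto s}(\out_r(M))),\]
which gives (K1) and, by the inverse laws, (K2). For $\ia$ this is the stable
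reduction \eqref{eq:iay}. For $\nott$, write $M\eq\notel_r(O)$. This hypothesis
is stable under substitution, so by expansion it suffices that the left side
reduce to a term equal to $\notel_s(O)$. If $r$ is a name, it reduces to
$\notel_s(O')$ with $O'\eq O$. If $r=1$, then $M\eq O$ and it steps to a term
equal to $\notel_s(M)$. If $r=0$, then by \eqref{eq:neg}, $\neg M\eq O$ and it
steps to a term equal to $\notel_s(\neg M)$.

Suppose the subscript is a name $w\ne y$. Coercion along $\nott_w$ reduces
stably to its cap. In the other cases $K^s_{T_w}(u)\steps\inn_w(Q)$, and this
step persists under every substitution that leaves $w$ a name. We claim:
\begin{enumerate}
\item $Q\in X\ds sy$, and equal data give equal $Q$;
\item $Q\eq\out_w(u(s))$ when $u(s)$ is defined;
\item under $w=\e$, we have $Q\eq\out_\e(K^s_{Y_\e}(u))$.
\end{enumerate}
For $\nott$ we have $Q=\hcom^s_\bool(\out_w(u))$. Claims (1) and (2) are (K1)
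and (K2), while (3) is trivial for $\e=1$ and is \eqref{eq:neg} for $\e=0$.
For $\ia$, the tube added at $w=\e$ in \eqref{eq:iaw} equals $\out_\e$ of the
filler $K^y_{Y_\e}(u)$. It therefore agrees with the cap and tubes of
$\out_w(u)$, and all three claims are (K1) and (K2) for the enlarged box.

By (3), (a), and expansion, $K^s_{T_w}(u)\eq\inn_w(Q)$. Now (1) gives (K1),
and (2) gives (K2).

\subsection{Fixed point construction}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
The structural and restriction rules follow directly from
Definition~\ref{def:judg}, as do the Kan rules in the empty context. We have
proved the remaining rules in the empty context. In a general context, fix
$\psi$ and equal substitutions $\gamma,\gamma'$. The instantiated premises of
a binary rule are the premises of its empty-context version. In each other
equation, one side is built from the premises by binary rules, and so has
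equal instances at $\gamma$ and $\gamma'$. Combine this with the empty-context
equation at $\gamma$ or at $\gamma'$.

For existence, let $\mathcal T$ be a partial function sending pairs
$(\Psi,V)$ to PERs on values over $\Psi$. It determines a cubical type system,
in which two values are related when they are assigned the same PER. Define
$\mathcal T^+$ on those type values whose unary formation premises, with their
presuppositions, hold in $\mathcal T$. Assign to each the PER prescribed by
Definition~\ref{def:has}, using for $\nott_x$ the fixed family for $\bool$.

Suppose $\mathcal T'$ extends $\mathcal T$. Equal pretypes of $\mathcal T$
remain equal in $\mathcal T'$, and keep their $\Psi$-relation. Membership,
cubicality, and the Kan conditions depend on the system only through this
relation. Open judgments over a context of such pretypes range over the same
substitutions. So formation premises true in $\mathcal T$ stay true in
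$\mathcal T'$ and prescribe the same PER; that is, $(\mathcal T')^+$ extends
$\mathcal T^+$.

Iterate from the empty function, taking unions at limit ordinals. This gives an
increasing chain of partial functions on a fixed set, which reaches some
$\mathcal T=\mathcal T^+$. If the premises of a binary formation rule hold in
$\mathcal T$, so do the unary premises for both sides. (For $\ia$, the inverse
laws transfer by the rules for functions, so we treat function types first.)
Both values are therefore in the domain of $\mathcal T$. Their PERs coincide,
because equal pretypes have the same $\Psi$-relation and $\eq$ is a PER. Hence
$\mathcal T$ has every connective.
\end{proof}

\end{document}
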